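\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof.\quad}}{\hfill$\square$\medskip}

\def\CC{\mathcal C}
\def\NN{\mathcal N}

\begin{document}

\title{Maps of Curves on Surfaces that Detect\\ One Intersection Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an integer $k\geq 1$ and a compact, connected, orientable surface $S$ of genus at least three. Let $\lambda$ be any map from the nonseparating curves on $S$ to the curves on $S$. Suppose that the images of the pairs meeting exactly $k$ times have their intersection numbers in a finite set, and that the images of all pairs with sufficiently large intersection number avoid this set. We prove that $\lambda$ is induced by a homeomorphism of $S$, unique up to isotopy. It follows that for every nonempty finite set $A$ of nonnegative integers, every superinjective map of the graph of nonseparating curves with intersection number in $A$ is induced by a homeomorphism. For the graph on all curves this holds if and only if $A$ contains an even number.
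\end{abstract}

{\small Key words: Mapping class groups, superinjective maps, intersection numbers, geodesic laminations}

\section{Introduction}

Throughout the paper $S$ is a compact, connected, orientable surface with genus $g\geq 3$ and $n\geq 0$ boundary components. By a \textit{curve} we mean the isotopy class of a simple closed curve that neither bounds a disk nor is parallel to the boundary. We write $\CC(S)$ for the set of curves, $\NN(S)$ for the set of nonseparating curves, and $i(a,b)$ for the geometric intersection number. We say that $a$ \textit{crosses} $b$ if $i(a,b)\neq 0$, and that $a$ \textit{misses} $b$ otherwise.

A superinjective simplicial map of the complex of curves is a map that preserves both the relation $i(a,b)=0$ and its negation. Such maps are induced by homeomorphisms, and the known proofs depend on the fact that disjoint curves have exactly disjoint images. We show that disjointness can be replaced by any other single intersection number, and that this number need not be preserved exactly.

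Let $V$ be $\NN(S)$ or $\CC(S)$, and let $k\geq 1$. We say that a map $\lambda:V\to\CC(S)$ \textit{detects $k$} if there are a finite set of integers $A$ and a number $L$ such that, for all $a,b\in V$,
\begin{itemize}
\item[(D1)] if $i(a,b)=k$, then $i(\lambda(a),\lambda(b))\in A$;
\item[(D2)] if $i(a,b)\geq L$, then $i(\lambda(a),\lambda(b))\notin A$.
\end{itemize}
The map is not assumed to be injective, surjective or equivariant. The set $A$ and the number $L$ are arbitrary, and nothing is assumed about disjoint curves. Our main theorem says that such a map is nevertheless exactly geometric.

\begin{theorem}\label{main}
Let $g\geq 3$, $n\geq 0$ and $k\geq 1$. If $\lambda:\NN(S)\to\CC(S)$ detects $k$, then there is a homeomorphism $h:S\to S$, unique up to isotopy, with $\lambda(a)=h(a)$ for all $a\in\NN(S)$. If $k$ is even and $\lambda:\CC(S)\to\CC(S)$ detects $k$, then the same conclusion holds for all $a\in\CC(S)$.
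\end{theorem}

We give two applications. For a set $A$ of nonnegative integers, let $\CC_A(S)$ be the graph with vertex set $\CC(S)$ in which distinct curves $a,b$ are adjacent when $i(a,b)\in A$. Let $\NN_A(S)$ be the subgraph spanned by $\NN(S)$. We call a self-map $\lambda$ of either graph \textit{superinjective} if, for all vertices $a,b$,
\[
i(a,b)\in A\iff i(\lambda(a),\lambda(b))\in A .
\]
For $A=\{0\}$ this is the usual notion. The graph $\NN_{\{1\}}(S)$ is the Schmutz graph, and $\CC_{\{0,\dots,k\}}(S)$ is the $k$-curve graph.

\begin{theorem}\label{graphs}
Let $g\geq 3$, $n\geq 0$, and let $A$ be a nonempty finite set of nonnegative integers.

(i) Every superinjective map of $\NN_A(S)$ is induced by a homeomorphism.

(ii) Every superinjective map of $\CC_A(S)$ is induced by a homeomorphism if and only if $A$ contains an even number.
\end{theorem}

\begin{coroll}\label{coarse}
Let $g\geq 3$, $n\geq 0$. Suppose that $\lambda:\CC(S)\to\CC(S)$ has the following property: for all sequences of curves $(a_j)$, $(b_j)$, the numbers $i(\lambda(a_j),\lambda(b_j))$ are bounded if and only if the numbers $i(a_j,b_j)$ are bounded. Then $\lambda$ is induced by a homeomorphism.
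\end{coroll}

The finiteness of $A$ cannot be dropped. If $A$ is the set of odd numbers, or the set of even numbers, then every permutation of $\NN(S)$ that preserves mod $2$ homology classes is superinjective. Constant maps show that (D2) is needed. The parity condition in Theorem \ref{main} is also needed, since a separating curve meets every curve an even number of times. We do not treat genus at most two, nonorientable surfaces, or the analogue of Theorem \ref{main} for $k=0$.

We recall the earlier work on the relation $i(a,b)=0$. Ivanov \cite{Iv1}, Korkmaz \cite{K} and Luo \cite{L} determined the automorphisms of the complex of curves. This led to Ivanov's metaconjecture \cite{Iv2}, which predicts the same rigidity for every sufficiently rich structure attached to a surface. Brendle and Margalit \cite{BM} confirmed it for the automorphisms of a large class of complexes whose edges are defined by disjointness. Irmak introduced superinjective maps and classified them for the complex of curves and the complex of nonseparating curves \cite{Ir1,Ir2}. Irmak and Paris \cite{IrP} did so for the two-sided curves on a nonorientable surface; their theorem was the starting point of this paper. Shackleton \cite{Sh} treated locally injective maps, and Hern\'andez Hern\'andez \cite{H1} and Irmak \cite{Ir3} treated edge-preserving maps. We will use the following result.

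\begin{theorem}\label{irmak}{\rm (Irmak \cite[Theorems 1.1 and 1.2]{Ir3})}
Let $g\geq 3$, $n\geq 0$, and let $V$ be $\NN(S)$ or $\CC(S)$. A map $V\to V$ that sends distinct disjoint curves to distinct disjoint curves is induced by a homeomorphism, which is unique up to isotopy.
\end{theorem}

Less is known about other intersection numbers. Schmutz Schaller \cite{Sc} found the automorphisms of $\NN_{\{1\}}(S)$; see \cite{H2} for related maps of the Hatcher--Thurston graph. Agrawal, Aougab, Chandran, Loving, Oakley, Shapiro and Xiao \cite{AAC} addressed a question from Margalit's list \cite{M} by finding the automorphisms of the $k$-curve graph for $k=1$ and for $|\chi(S)|\geq k+512$. They also treated $\NN_{\{0,1\}}(S)$. They recognize disjointness from the geometry of the links of edges, which a map that is not surjective has no reason to preserve. Quasi-isometric rigidity \cite{RS,BKMM,Bo} starts from control at all scales and determines a map only up to bounded distance. Theorem \ref{main} starts from a single scale and determines the map exactly.

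Our proof recovers disjointness by a rank count, in the spirit of the recognition of Dehn twists through abelian subgroups of maximal rank \cite{Iv1} and of the rank arguments in \cite{BKMM,Bo}. Since there is no group action here, we follow the images of sequences of curves under repeated twisting. We show that $3g-3+n$ twisting directions produce $3g-3+n$ disjoint limit laminations. This leaves no room, and the image of a curve that has bounded intersection with all the sequences must be one of these laminations. Section 2 proves this for configurations that we call frames. Section 3 constructs a frame for every $k$, and Section 4 finishes the proofs.

\section{Maps that detect $k$}

In this section $\lambda:\NN(S)\to\CC(S)$ is a map that detects $k\geq 1$, with $A$ and $L$ as in the definition. We put $\xi=3g-3+n$ and denote the Dehn twist about $c$ by $t_c$. By \cite[Proposition 3.4]{FM},
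\begin{equation}\label{twist}
\big|\, i(t_c^m(a),b)-|m|\,i(a,c)\,i(c,b)\,\big|\leq i(a,b).
\end{equation}

\begin{lemma}\label{stab}
Let $b,c,x$ be curves such that $x$ crosses $b$ and $c\neq b$. Then $i(f(x),c)$ is unbounded as $f$ ranges over the mapping classes that fix $b$.
\end{lemma}

\begin{proof}
If $c$ crosses $b$, take $f=t_b^m$ and use (\ref{twist}). Otherwise $c$ is a nonperipheral curve in a component $Y$ of the surface cut along $b$, and $x$ meets $Y$ in essential arcs. Take the powers of a pseudo-Anosov map of $Y$.
\end{proof}

\begin{lemma}\label{inj}
The map $\lambda$ is injective.
\end{lemma}

\begin{proof}
Let $b\neq c$ in $\NN(S)$. If $i(w,b)=1$, then $t_w^k(b)$ is nonseparating and meets $b$ exactly $k$ times. By Lemma \ref{stab} there is therefore $x\in\NN(S)$ with $i(x,b)=k$ and $i(x,c)\geq L$. Then $i(\lambda(x),\lambda(b))\in A$ and $i(\lambda(x),\lambda(c))\notin A$.
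\end{proof}

We give $S$ a hyperbolic metric with geodesic boundary and represent curves by geodesics. We use the following standard facts on geodesic laminations in the interior of $S$, see \cite{CB,CEG}. A lamination has finitely many minimal sublaminations, and the closure of each leaf contains one of them. A minimal lamination is either a curve, or it has no isolated leaves and fills a subsurface that contains nonperipheral curves. In the second case every simple closed geodesic that enters the interior of this subsurface crosses the lamination, that is, meets it transversely. Given disjoint minimal laminations, we can replace each one that is not a curve by a nonperipheral curve in the subsurface that it fills. Hence
\begin{equation}\label{count}
\text{$S$ contains at most $\xi$ pairwise disjoint minimal laminations.}
\end{equation}

We fix a nonprincipal ultrafilter on $\mathbb N$ and use the words ``almost all'' with respect to it. If $x=(x_s)$ is a sequence of pairwise distinct curves, we let $\Lambda(x)$ be its Hausdorff limit along the ultrafilter. This is a connected geodesic lamination. We let $M(x)$ be the nonempty finite set of its minimal sublaminations.

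\begin{lemma}\label{lam}
Let $x=(x_s)$ and $x'=(x'_s)$ be sequences, each consisting of pairwise distinct curves.

(i) If $w$ is a curve and $i(w,x_s)$ is bounded, then $w$ crosses no element of $M(x)$.

(ii) If $\nu$ is a minimal lamination and almost all $x_s$ do not cross $\nu$, then $\nu$ is disjoint from $\Lambda(x)$.

(iii) If $i(x_s,x'_s)\in A$ for all $s$, and $i(x_r,x'_s)\notin A$ whenever $|r-s|$ is large enough, then $M(x)\cap M(x')\neq\emptyset$.
\end{lemma}

\begin{proof}
(i) Since the $x_s$ are distinct, $\Lambda(x)$ is not a single curve. As it is connected, each of its closed leaves has other leaves spiraling onto it. So if $w$ crosses an element of $M(x)$, closed or not, then $w$ meets $\Lambda(x)$ transversely in infinitely many points. Any finite number of these points persist in $w\cap x_s$ for almost all $s$. Hence $i(w,x_s)$ is unbounded.

(ii) If $\nu$ is a curve, then almost all $x_s$ are different from $\nu$ and avoid its standard collar. Otherwise almost all $x_s$ avoid the interior of the subsurface filled by $\nu$. In both cases $\Lambda(x)$ avoids a neighborhood of $\nu$.

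(iii) Since $i(x_s,x'_s)$ is bounded, $\Lambda(x)$ and $\Lambda(x')$ have only finitely many transverse intersection points, as in (i). Suppose that $M(x)\cap M(x')=\emptyset$. Then the two laminations have no common leaf, so they meet in a finite, possibly empty, set of points $p_1,\dots,p_m$. Each $p_j$ has a small disk neighborhood $D_j$ in which both laminations consist of a single segment, because any other leaf passing close to $p_j$ would give one more intersection point.

There is a set $U$ in the ultrafilter such that, for $r,s\in U$, the geodesics $x_r$ and $x'_s$ meet only in these disks, and each strand of $x_r$ in $D_j$ meets each strand of $x'_s$ in $D_j$ exactly once. Let $e_j(r)\geq 1$ and $e'_j(s)\geq 1$ be the numbers of these strands. Then
\[
i(x_r,x'_s)=\sum_{j=1}^m e_j(r)\,e'_j(s)\qquad (r,s\in U).
\]
Taking $r=s$, we see that the functions $e_j$ and $e'_j$ are bounded on $U$. After shrinking $U$ they are constant. Then $i(x_r,x'_s)$ has the same value for all $r,s$ in the infinite set $U$, which contradicts the hypothesis.
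\end{proof}

A \textit{frame} consists of a pants decomposition $P$ of $S$ and, for each $c\in P$, two curves $u_c,z_c\in\NN(S)$, subject to the following conditions.
\begin{itemize}
\item[(F1)] We have $i(u_c,z_c)=k$, and $c$ is the only curve of $P$ that crosses both $u_c$ and $z_c$. In particular it does cross both.
\item[(F2)] Any two distinct curves of $P$ can be named $c$ and $d$ so that either

(a) $u_c$ misses $d$ and $i(u_c,z_d)=k$, or

(b) $z_c$ misses $d$, $z_d$ misses $c$, and $i(z_c,z_d)=k$.
\end{itemize}
The curves $u_c$, and the curves $z_c$, need not be distinct for distinct $c$. A curve $a\in P\cap\NN(S)$ is a \textit{base curve} of the frame if $i(a,z_c)=k$ for all $c\in P$. We write $\tau=\prod_{c\in P}t_c$.

\begin{lemma}\label{rank}
For every frame there are $\xi$ pairwise disjoint minimal laminations $\mu_c$, $c\in P$, with $\mu_c\in M\big((\lambda(\tau^s(u_c)))_s\big)$. If $a$ is a base curve, then $\lambda(a)$ is one of the $\mu_c$.
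\end{lemma}

\begin{proof}
Put $z_c(s,r)=t_c^{\,s-r}\tau^r(z_c)$. The curves $\tau^s(u_c)$, $s\in\mathbb N$, are pairwise distinct, and so are the curves $z_c(s,r)$ for fixed $r$. By Lemma \ref{inj} the same is true of their images. Let $M_c$ and $M_c(r)$ be the sets of minimal laminations given by the sequences $s\mapsto\lambda(\tau^s(u_c))$ and $s\mapsto\lambda(z_c(s,r))$.

The twists about the curves of $P$ commute, and by (F1) each of them other than $t_c$ fixes $u_c$ or $z_c$. Therefore
\[
i\big(\tau^{s'}(u_c),z_c(s,r)\big)=i\big(u_c,t_c^{\,s-s'}(z_c)\big).
\]
This equals $k$ when $s=s'$, and by (\ref{twist}) it is at least $L$ when $|s-s'|\geq L+k$. By (D1), (D2) and Lemma \ref{lam} (iii), $M_c\cap M_c(r)\neq\emptyset$ for every $r$. Since $M_c$ is finite, there is $\mu_c\in M_c$ that belongs to $M_c(r)$ for almost all $r$. Call $r$ \textit{good} if $\mu_c\in M_c(r)$ for all $c\in P$. Almost all $r$ are good.

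\medskip
\noindent{\it Claim.} Let $r$ be good and $d\in P$. If $w\in\NN(S)$ misses $d$ and $i(w,z_d)=k$, then $\lambda(\tau^r(w))$ does not cross $\mu_d$.

\medskip
Indeed, $i(\tau^r(w),z_d(s,r))=i(w,t_d^{\,s-r}(z_d))=k$ for all $s$. So the claim follows from (D1) and Lemma \ref{lam} (i).

Now let $c,d$ be as in (F2). In case (a) the claim shows that $\lambda(\tau^r(u_c))$ does not cross $\mu_d$ for almost all $r$. By Lemma \ref{lam} (ii), $\mu_d$ is disjoint from $\mu_c$. In case (b) fix a good $r$. For every $s$ the curve $w=t_c^{\,s-r}(z_c)$ misses $d$ and satisfies $i(w,z_d)=k$. By the claim, $\lambda(z_c(s,r))$ does not cross $\mu_d$. Since $\mu_c\in M_c(r)$, Lemma \ref{lam} (ii) again shows that $\mu_c$ and $\mu_d$ are disjoint.

Finally, let $a$ be a base curve. Since $\tau(a)=a$, the claim shows that $\lambda(a)$ crosses no $\mu_d$. By (\ref{count}) it is one of them.
\end{proof}

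\section{Constructing a frame}

The map $\lambda$ plays no role in this section. We build $S$ from blocks, each of which is a closed surface with some small disks removed, and comes with a simple closed curve $y_0$.

For a \textit{torus block of weight $j$}, we take $\mathbb R^2/\mathbb Z^2$ and the closed line $y_0=\{(x,x/j): x\in\mathbb R/j\mathbb Z\}$, which meets each vertical circle $j$ times. We remove one or more small disks whose centers have distinct first coordinates. Each disk is either centered on $y_0$, and then its boundary is called a \textit{neck}, or it is disjoint from $y_0$ and placed generically, and then its boundary is called a \textit{hole}. Between each two cyclically consecutive disks we draw one vertical circle, called a \textit{meridian}. The meridians cut the block into pairs of pants, one for each disk. For a \textit{sphere block}, we take a sphere with equator $y_0$ and remove three disks centered on $y_0$; their boundaries are necks.

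A block is \textit{heavy} if it is a torus block of weight $k$. It is \textit{light} if it is a sphere block, or a torus block of weight $2$ with one neck and no hole.

We glue blocks along all their necks in the pattern of a tree, always a heavy block to a light block, matching the endpoints of the arcs of $y_0$. The result is an orientable surface whose genus is the number of torus blocks and whose boundary consists of the holes. The arcs of $y_0$ join up to a single simple closed curve $y$, the connected sum of the curves $y_0$. The necks and the meridians form a pants decomposition $P$.

In each pair of pants, every arc of $y$ joins two different boundary circles. So $y$ forms no bigon with $P$. It meets each neck twice and each meridian of a block of weight $j$ exactly $j$ times. The intersections with a meridian all have the same sign, so $y$ is nonseparating.

A meridian $c$ in a block with at least two disks is called \textit{bad} if the two disks next to $c$ are both centered on $y_0$ and are joined by a segment of $y_0$ that crosses $c$ once and crosses no other meridian.

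\begin{lemma}\label{local}
If $c\in P$ is not a bad meridian, then there is a nonseparating curve $u_c$ that crosses $c$, misses all other curves of $P$, and satisfies $i(u_c,y)=k$.
\end{lemma}

\begin{proof}
{\bf Case (i):} $c$ is the meridian of a block with one disk. Infinitely many slopes have algebraic intersection number $k$ with $y_0$. We take for $u_c$ a nonvertical closed line of such a slope that avoids the disk.

{\bf Case (ii):} $c$ is a meridian of a block with at least two disks. This block is heavy. Let $B$ be the annulus of the torus that contains $c$ and the two disks next to it, and is bounded by the two neighboring meridians. These may be the same meridian. The line $y_0$ crosses $B$ in $k$ strands, and we shear $B$ so that they become horizontal. Since $c$ is not bad and holes are placed generically, the two disks are at different heights.

Let $u_c$ be a circle in $B$ that meets each horizontal segment once, passes to the left of the left disk, and passes to the right of the right disk. It meets $y$ in $k$ points of the same sign. So $i(u_c,y)=k$ and $u_c$ is nonseparating. The curves $u_c$ and $c$ divide the four boundary circles of the four-holed sphere around $c$ in different ways, so they cross.

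{\bf Case (iii):} $c$ is a neck. Let $X$ be the four-holed sphere formed by the two pairs of pants along $c$. In each of them, $y$ has one arc from $c$ to each of the other two boundary circles. These two circles are also joined to each other by $k-1$ arcs on the heavy side, and by one arc on the light side. So $y\cap X$ consists of two arcs $\alpha,\alpha'$ that cross $c$ and end on four different circles, and of $k$ arcs that each join an end circle of $\alpha$ to an end circle of $\alpha'$.

Let $u_c$ be the curve in $X$ that bounds a regular neighborhood of $\alpha$ and its two end circles. It crosses $c$, avoids $\alpha$ and $\alpha'$, and meets each of the other $k$ arcs once. A bigon between $u_c$ and $y$ would have to leave $X$, and would then contain a bigon between $y$ and a curve of $P$. Hence $i(u_c,y)=k$. A horizontal circle in the heavy block meets $X$ in one arc, whose ends are separated by $u_c$. So $u_c$ is nonseparating.
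\end{proof}

\begin{lemma}\label{frame}
For every $k\geq 1$ there is a frame on $S$ with two base curves $a,b$ and a one-holed torus $T$ such that $a\cup b$ is nonseparating, $a\subset T$, $\partial T\in P$, and $u_c$ lies outside $T$ for all $c\in P\setminus\{a,\partial T\}$.
\end{lemma}

\begin{proof}
{\bf Case (i):} Assume that $k\geq 2$. We start with one heavy block that has $n$ holes and $m$ necks. Let $0<x_1<\dots<x_m<1$ be the first coordinates of the necks. The $l$-th neck is centered at the point of $y_0$ with parameter $x_l+\epsilon_l$, where we are free to choose $\epsilon_l\in\mathbb Z/k$. There is no bad meridian provided that $\epsilon_{l+1}\neq\epsilon_l$ for $l<m$ and, when $m\geq 2$, also $\epsilon_1\neq\epsilon_m+1$. This can be arranged for all $m$ if $k\geq 3$, and for odd $m$ if $k=2$.

If $k\geq 3$, or if $k=2$ and $g$ is odd, we take $m=g-2$. We glue light tori to $g-3$ of the necks and a sphere block to the last one. To the other two necks of the sphere block we glue heavy blocks $T$ and $T'$ with one disk each. If $k=2$ and $g$ is even, we take $m=g-1$, glue light tori to all the necks, and let $T$ and $T'$ be two of them.

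In both cases the surface is homeomorphic to $S$, and the meridians $a$ of $T$ and $b$ of $T'$ satisfy $i(a,y)=i(b,y)=k$. For every $c\in P$ we take $z_c=y$ and the curve $u_c$ of Lemma \ref{local}. Then (F1) holds, and (F2)(a) holds for every pair.

{\bf Case (ii):} Assume that $k=1$. We glue a chain of blocks $V_0,V_1,\dots,V_{g-3},E$, in this order, as follows.
\begin{itemize}
\item $V_0$ is a sphere block. To its two remaining necks we glue a heavy block $T$ with one neck and no hole, and a heavy block $T'$ with one neck and $n$ holes.
\item For odd $l$, $V_l$ is a heavy block with two necks and no hole.
\item For even $l>0$, $V_l$ is a sphere block. To its third neck we glue a heavy block with one disk.
\item $E$ is a torus block with one disk. It is heavy if $g-3$ is even and light otherwise.
\end{itemize}
The surface is homeomorphic to $S$. Let $a$ be the meridian of $T$ and $b$ a meridian of $T'$. The bad meridians are the two meridians $p_l,q_l$ of each $V_l$ with $l$ odd. If $c$ is not bad, we take $z_c=y$ and the curve $u_c$ of Lemma \ref{local}.

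Fix an odd $l$ and write $p=p_l$, $q=q_l$. Let $v_l$ be a horizontal circle in $V_l$. It meets each of $y,p,q$ once and misses the other curves of $P$. We put $u_p=u_q=v_l$ and construct $z_p$ and $z_q$.

Each of the two pairs of pants of $V_l$ is bounded by a neck, $p$ and $q$, and it meets $v_l$ in an arc from $p$ to $q$. In each of them we draw two parallel arcs from the neck to $p$ and two parallel arcs from the neck to $q$, disjoint from each other and from $v_l$. In an annulus around $p$ we join the two endpoints on one side to the two endpoints on the other side by disjoint arcs, shifted so that together they meet $v_l$ exactly once. We do the same around $q$. This gives two pairs of arcs from one neck of $V_l$ to the other. The four arcs are disjoint. The first pair avoids $q$, the second avoids $p$, and each pair meets $v_l$ once. On each neck the two pairs of endpoints are unlinked.

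Let $Y$ and $Y'$ be the two components of the complement of $V_l$, with $V_0\subset Y$. The curve $y$ meets $Y$ in a single arc, which meets each of $a$, $b$ and $v_j$ ($j<l$ odd) once. Two parallel copies of this arc have unlinked endpoints, and we use them to join the endpoints of the two pairs in $Y$. The surface $Y'$ has positive genus, so it contains two curves that meet once. Dragging them to $\partial Y'$ along disjoint paths gives two arcs that meet once and have unlinked endpoints. We use these to join the endpoints of the two pairs in $Y'$.

We obtain simple closed curves $z_p$ and $z_q$, from the first and the second pair respectively. They meet each other once, and each of them meets $a$, $b$ and $v_j$ ($j\leq l$ odd) once. In particular they are nonseparating. The curve $z_p$ misses $q$. It crosses $p$, because $p\cup q$ separates $S$ and $z_p$ has intersection number one with a curve on each side. Likewise $z_q$ misses $p$ and crosses $q$. So (F1) holds.

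We check (F2). If $d$ is not bad, then (a) holds for every $c\neq d$. If $c$ and $d$ are bad meridians of $V_j$ and $V_l$ with $j<l$, then (a) holds as well. For the pair $p_l,q_l$, condition (b) holds.

In both cases $a$ and $b$ are base curves and $a\cup b$ is nonseparating. If $c\neq a,\partial T$, then $u_c$ misses $\partial T$ and crosses a curve outside $T$. Hence it lies outside $T$.
\end{proof}

\section{From frames to homeomorphisms}

In Lemmas \ref{disj1}--\ref{nonsep} we assume again that $\lambda:\NN(S)\to\CC(S)$ detects $k\geq 1$. Note that the image of a frame under a homeomorphism is a frame.

\begin{lemma}\label{disj1}
If $a$ and $b$ are distinct disjoint curves and $a\cup b$ is nonseparating, then $\lambda(a)$ and $\lambda(b)$ are distinct and disjoint.
\end{lemma}

\begin{proof}
All such pairs are equivalent under homeomorphisms. So by Lemma \ref{frame}, $a$ and $b$ are base curves of a frame. By Lemma \ref{rank} their images are among the pairwise disjoint laminations $\mu_c$. They are distinct by Lemma \ref{inj}.
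\end{proof}

We call a subsurface $X$ of $S$ a \textit{cap} if it is a one-holed torus, or a four-holed sphere that has three boundary components of $S$ on its boundary. We write $\partial_0X$ for the boundary curve of a cap that lies in the interior of $S$. Any two distinct nonperipheral curves of a cap cross. They are nonseparating in the first case. In the second case each of them cuts off a pair of pants containing two boundary components of $S$.

\begin{lemma}\label{cap}
For every one-holed torus $T\subset S$ there is a cap $X_T$ such that $\lambda$ sends every nonperipheral curve of $T$ to a nonperipheral curve of $X_T$.
\end{lemma}

\begin{proof}
After applying a homeomorphism to the frame of Lemma \ref{frame}, we may assume that $T$ is the torus given there. Let $F$ be the set of images of the nonperipheral curves of $T$. It is infinite. So the subsurface filled by $F$ has a component $X$ that contains nonperipheral curves.

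Let $c$ be one of the $\xi-2$ curves of $P\setminus\{a,\partial T\}$. The curves $\tau^s(u_c)$ are nonseparating and lie outside $T$. By Lemma \ref{disj1} their images miss every curve of $F$, and hence they miss the boundary curves of $X$. By Lemma \ref{lam} (ii), $\mu_c$ is disjoint from the curves of $F$ and from the boundary curves of $X$. As $X$ is filled by curves of $F$, the lamination $\mu_c$ lies outside $X$.

In particular $X\neq S$. We apply (\ref{count}) to these $\xi-2$ laminations, the boundary curves of $X$ in the interior of $S$, and a pants decomposition of $X$. We find that there is only one such boundary curve and that the pants decomposition has only one curve. Since $g\geq 3$, it follows that $X$ is a cap. The count also leaves no room for a curve of $F$ outside $X$. So, with $X_T=X$, every curve of $F$ is either nonperipheral in $X_T$ or equal to $\partial_0X_T$.

Suppose that $\lambda(x)=\partial_0X_T$ for some $x\subset T$. This curve is separating and does not cut off a pair of pants, so it is not a nonperipheral curve of any cap. Hence $\lambda(x)=\partial_0X_{T'}$ for every one-holed torus $T'$ containing $x$. The other side of $\lambda(x)$ is not a cap, since $\xi\geq 6$, and so $X_{T'}=X_T$. Choose distinct disjoint curves $x_1,x_2$ with nonseparating union, each meeting $x$ once. Their images are different from $\lambda(x)$, so they are nonperipheral curves of $X_T$. They are distinct and disjoint by Lemma \ref{disj1}. This is impossible.
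\end{proof}

\begin{lemma}\label{disj2}
If $a,b\in\NN(S)$ are distinct and disjoint, then so are $\lambda(a)$ and $\lambda(b)$.
\end{lemma}

\begin{proof}
Whether or not $a\cup b$ separates, there is a curve $w$ with $i(w,a)=i(w,b)=1$. Let $T$ be a regular neighborhood of $a\cup w$, and put $x_s=t_a^s\,t_w^k(a)$. These are pairwise distinct curves in $T$, and $i(x_s,a)=i(x_s,b)=k$ by (\ref{twist}).

Let $\mu\in M\big((\lambda(x_s))_s\big)$. By Lemma \ref{cap} and Lemma \ref{lam} (ii), $\mu$ lies in the interior of $X_T$. By (D1) and Lemma \ref{lam} (i), neither $\lambda(a)$ nor $\lambda(b)$ crosses $\mu$. But $\lambda(a)$ is a nonperipheral curve of the cap $X_T$, so it crosses every minimal lamination in the interior of $X_T$ other than itself. Hence $\mu=\lambda(a)$, and $\lambda(b)$ misses $\lambda(a)$. The two curves are distinct by Lemma \ref{inj}.
\end{proof}

\begin{lemma}\label{nonsep}
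The image of $\lambda$ is contained in $\NN(S)$.
\end{lemma}

\begin{proof}
If $i(a,b)=1$, then $\lambda(a)$ and $\lambda(b)$ are nonperipheral curves of the same cap. Any two nonseparating curves are joined by a sequence of curves in which consecutive ones meet once \cite[Lemma 4.5]{FM}. So either all images are nonseparating, or all images cut off a pair of pants containing two boundary components of $S$. There are at most $n/2$ disjoint curves of the second kind. On the other hand, $S$ has a pants decomposition by nonseparating curves, and by Lemma \ref{disj2} its image consists of $\xi>n/2$ disjoint curves. So all images are nonseparating.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.\quad}
By Lemmas \ref{disj2} and \ref{nonsep}, Theorem \ref{irmak} applies to $\lambda$ on $\NN(S)$. This gives the first statement, including uniqueness.

Now let $k$ be even and let $\lambda:\CC(S)\to\CC(S)$ detect $k$. After composing with a homeomorphism we may assume that $\lambda$ is the identity on $\NN(S)$. Let $b$ be a separating curve. Choose $a\in\NN(S)$ that misses $b$, and a curve $w$ with $i(w,a)=1$ and $i(w,b)=2$. The curve $x=t_w^{k/2}(a)$ is nonseparating, and $i(x,b)=k$ by (\ref{twist}). For every mapping class $f$ that fixes $b$ we have $i(f(x),b)=k$, and hence $i(f(x),\lambda(b))\in A$. By Lemma \ref{stab}, $\lambda(b)=b$.\hfill$\square$

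\medskip
\noindent{\it Proof of Theorem \ref{graphs}.\quad}
Suppose first that $A=\{0\}$. If $a$ and $b$ are distinct disjoint vertices of either graph, then some vertex misses $a$ and crosses $b$. So a superinjective map sends $a$ and $b$ to distinct disjoint curves, and Theorem \ref{irmak} applies.

From now on we assume that $A$ contains a positive integer. A superinjective map detects every positive $k\in A$, with $L=1+\max A$. So Theorem \ref{main} proves (i), and it proves (ii) when $A$ contains a positive even number.

Suppose that $0$ is the only even number in $A$, and let $\lambda$ be a superinjective map of $\CC_A(S)$. By Theorem \ref{main} we may assume that $\lambda$ is the identity on $\NN(S)$. Let $b$ be separating, and let $Y$ be a side of $b$ with positive genus. Every nonseparating curve $x$ in $Y$ misses $b$, so $i(x,\lambda(b))\in A$. Applying the powers of a pseudo-Anosov map of $Y$ to $x$, we see that $\lambda(b)$ is disjoint from the interior of $Y$. Hence either $\lambda(b)=b$, or $\lambda(b)$ is a nonperipheral curve in a side of $b$ with genus zero. In the second case $b$ is nonperipheral in the side of $\lambda(b)$ that has positive genus. So some $x\in\NN(S)$ misses $\lambda(b)$ and crosses $b$. Then $i(x,\lambda(b))=0$ is in $A$, while $i(x,b)$ is positive and even, and so is not in $A$. This contradiction shows that $\lambda(b)=b$.

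Finally, suppose that $A$ contains only odd numbers. Then all separating curves are isolated vertices of $\CC_A(S)$. The map that exchanges two of them and fixes all other curves is superinjective. It is not induced by a homeomorphism, by the uniqueness statement in Theorem \ref{irmak} for $\NN(S)$.\hfill$\square$

\medskip
\noindent{\it Proof of Corollary \ref{coarse}.\quad}
By hypothesis there is $K$ such that $i(\lambda(a),\lambda(b))\leq K$ whenever $i(a,b)=2$. Again by hypothesis there is $L$ such that $i(\lambda(a),\lambda(b))>K$ whenever $i(a,b)\geq L$. So $\lambda$ detects $2$ with $A=\{0,\dots,K\}$, and Theorem \ref{main} applies.\hfill$\square$

\end{document}
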